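\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\wt}{\widetilde}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\wt{\mathcal{F}}}
\newcommand{\Rho}{\mathsf{P}}
\newcommand{\Ups}{\Upsilon}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bs}{\mathbf{s}_F}

\title[Projective-to-conformal Fefferman spaces]{A Short Proof of the
Characterisation of\\ Projective-to-Conformal Fefferman Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
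\subjclass[2020]{53A20, 53C18, 53B30, 53C27}

\begin{document}

\begin{abstract}
The inclusion $\SL(n+1)\subseteq\Spin(n+1,n+1)$ attaches a conformal spin
structure of signature $(n,n)$ to every oriented projective structure of
dimension $n$. Hammerl, Sagerschnig, \v{S}ilhan, Taghavi-Chabert and
\v{Z}\'adn\'ik characterised these structures by a pure twistor spinor, a
conformal Killing field and a condition on the Weyl curvature. We give a short
proof of their theorem. The spinor selects a metric in the conformal class by an
algebraic normalisation, and for this metric the conformal Killing equation is
already the Patterson--Walker formula. The argument needs neither the
normalisation of a Cartan connection nor a normal form for Walker metrics.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{projective structure} retains from an affine connection only its
geodesic paths, and a \emph{conformal structure} retains from a metric only its
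class under positive rescalings. Each is encoded by a normal Cartan connection.
An inclusion of one model group into the other therefore gives a way of passing
between them, known as a \emph{Fefferman-type construction}
\cite[Section~4.5]{cap-slovak}.

This article concerns the inclusion $\SL(n+1)\subseteq\Spin(n+1,n+1)$. The
metrics it produces are the \emph{Riemann extensions} of E.M.~Patterson and
A.G.~Walker \cite{patterson-walker}. Their relation to projective geometry was
studied for $n=2$ in \cite{dunajski-tod,nurowski-sparling} and in higher
dimensions in \cite{nurowski}. The main theorem of M.~Hammerl, K.~Sagerschnig,
J.~\v{S}ilhan, A.~Taghavi-Chabert and V.~\v{Z}\'adn\'ik
\cite[Theorem~4.14]{hsstz} says which conformal structures arise in this way. It
is restated below as Theorem~\ref{thm-char}.

Two routes to this theorem are in the literature. In \cite{hsstz} the induced
Cartan connection, which in general is not normal, is normalised by means of the
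Kostant co-differential. For the converse, the normal connection is modified and
shown to descend to a leaf space. In \cite{hsstz-walker} the same authors prove
an equivalent statement by spinor calculus. They make the twistor spinor
parallel, invoke the normal form of R.~Bryant and I.~Kath \cite{bryant,kath} for
metrics with a parallel pure spinor, and then adjust the coordinates to the
Killing field. The extension \cite[Theorem~2.7]{hssz} uses Z.~Afifi's theorem
\cite{afifi}, \cite[Theorem~4.5]{derdzinski} in place of that normal form.

We keep the outline of the second route, but use none of these results. The
proof rests on three observations:
\begin{itemize}
\item If $x^A$ are coordinates on the leaf space of the kernel of the spinor,
then the metric we need is obtained by normalising one determinant. Cartan's
lemma shows that the Hessians of the $x^A$ have the form of Christoffel symbols
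(Proposition~\ref{prop-scale}).
\item The Killing field supplies the other coordinates, through $k=2p_A\,dx^A$.
The equation $g_{ab}=\wt D_{(a}k_{b)}$, expanded by the Leibniz rule, is then the
Patterson--Walker formula (see~\eqref{eq-key}).
\item The requirement that the tractor of $k$ be an involution follows from the
other conditions by linear algebra (Lemma~\ref{lem-K}).
\end{itemize}
The same lemmas serve for both implications. In Section~\ref{sec-alt} they also
yield the characterisation of \cite[Theorem~1]{hsstz-walker}.

Let us indicate which ingredients are already known. Proposition~\ref{prop-PW}
is essentially \cite[Propositions~3.1 and~6.2]{hsstz}. The existence of a metric
with parallel spinor is contained in \cite[Proposition~4.2]{hsstz-walker} and in
work of F.~Leitner \cite[Lemma~4]{leitner} and A.~Lischewski \cite{lischewski}.
Our normalisation is a version of Leitner's idea of rescaling until a conformal
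Killing form becomes closed, and the first step of our argument follows
\cite{leistner-nurowski,lischewski}. The role of the curvature condition goes
back to Afifi. That $k$ is a homothety dual to twice the tautological form is
observed in \cite[Section~2]{hsstz-walker}; our point is that this fact can
replace the normal form altogether. All these statements are proved here. We
quote only the standard material of Section~\ref{sec-background}, the Frobenius
theorem and Cartan's lemma.

\section{Projective and conformal structures}\label{sec-background}

General references are \cite{beg,cap-slovak}. Our conventions agree with those
of \cite{hsstz}.

\subsection{Notation}
Throughout, $n\ge2$, and conformal objects carry a tilde. Lower case indices are
abstract indices on a $2n$-manifold $\wt M$. Upper case indices run from $1$ to
$n$ and are summed when repeated. We write
$\alpha\odot\beta=\frac12(\alpha\otimes\beta+\beta\otimes\alpha)$. A chosen metric
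is used to trivialise densities and to identify vectors with one-forms. Thus a
maximally isotropic distribution coincides with its own annihilator.

\subsection{Projective structures}\label{sec-proj}
Let $G=\SL(n+1)$ act on $E=\rr^{n+1}$ with basis $e_0,\dots,e_n$, and let $P$ be
the stabiliser of the ray $\rr_+e_0$. An oriented projective structure $(M,\bp)$
determines a normal Cartan geometry $(\G\to M,\omega)$ of type $(G,P)$.

Each positive volume form $\varepsilon$ is parallel for a unique $D\in\bp$. The
corresponding Weyl structure embeds the bundle $\G_1$ of
$\varepsilon$-unimodular frames into $\G$, as a reduction to
$\SL(n)=\{\operatorname{diag}(1,*)\}\subseteq P$. In coordinates with
$\varepsilon=dx^1\wedge\dots\wedge dx^n$, the Christoffel symbols of $D$ satisfy
\begin{equation}\label{eq-Gamma}
\Gamma^C_{AB}=\Gamma^C_{BA},\qquad \Gamma^C_{AC}=0,
\end{equation}
and any functions satisfying \eqref{eq-Gamma} define such a connection. The
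pullback $\omega_0$ of $\omega$ by the coordinate frame is given by
\begin{equation}\label{eq-omega}
\omega_0\,e_0=dx^A\,e_A,\qquad
\omega_0\,e_B=\Gamma^C_{AB}\,dx^A\,e_C-\Rho_{AB}\,dx^A\,e_0,
\end{equation}
where $\Rho_{AB}$ is the projective Schouten tensor.

\subsection{Pure spinors}\label{sec-pure}
We denote by $\Spin(m,m)$ the connected spin group, and we use the Clifford
relation $v\cdot v=-g(v,v)$. The kernel $\ker\psi=\{v:v\cdot\psi=0\}$ of a
non-zero spinor is isotropic, and $\psi$ is \emph{pure} if this kernel has
dimension $m$. We need two classical facts \cite[Chapter~III]{chevalley}.

First, each maximally isotropic subspace is the kernel of a pure spinor, unique
up to scale. This spinor has a definite chirality, which changes with the
orientation of $\rr^{m,m}$.

Secondly, there is a $\Spin(m,m)$-equivariant quadratic map
$\psi\mapsto\psi^2\in\Lambda^m\rr^{m,m}$ such that $\psi^2$ spans
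$\Lambda^m\ker\psi$ whenever $\psi$ is pure. So a pure spinor is determined up to
sign by its square, and a pure spinor field is parallel if and only if its square
is parallel.

\subsection{Conformal spin structures and tractors}
A conformal spin structure $(\wt M,\bc)$ of signature $(n,n)$ consists of a
conformal class, orientations of space and of time, and a spin structure. For
$g\in\bc$, let $\wt D$ be the Levi-Civita connection. Its curvature, Schouten
and Weyl tensors are related by
\begin{equation}\label{eq-weyl}
\wt W_{abcd}=\wt R_{abcd}-2g_{c[a}\wt\Rho_{b]d}+2g_{d[a}\wt\Rho_{b]c}.
\end{equation}

With respect to $g$, a standard tractor is a triple $(\nu,\alpha_a,\sigma)$. The
tractor metric $\mathbf h$ has quadratic form $2\nu\sigma+g(\alpha,\alpha)$, and
the normal tractor connection is
\begin{equation}\label{eq-conn}
\wt\nabla_c(\nu,\alpha_a,\sigma)=\big(\wt D_c\nu-\wt\Rho_c{}^b\alpha_b,\ \
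\wt D_c\alpha_a+\nu g_{ca}+\sigma\wt\Rho_{ca},\ \ \wt D_c\sigma-\alpha_c\big).
\end{equation}
With respect to $\hat g=\Omega^2g$, the last two slots of the same tractor are
\begin{equation}\label{eq-change}
\hat\alpha=\Omega\alpha+\sigma\,d\Omega,\qquad \hat\sigma=\Omega\sigma .
\end{equation}

A tractor spinor of chirality $\pm$ is a pair $(\tau,\chi)$ with projecting slot
$\chi\in\wt\Sigma_\pm[\frac12]$ and with $\tau\in\wt\Sigma_\mp[-\frac12]$. The
Clifford action, which is compatible with the tractor connections, reads
\begin{equation}\label{eq-cliff}
(\nu,\alpha,\sigma)\cdot(\tau,\chi)=
\big(\sqrt2\,\nu\chi-\alpha\cdot\tau,\ \ \alpha\cdot\chi-\sqrt2\,\sigma\tau\big).
\end{equation}
The BGG-splitting of a spinor field is $L_0(\chi)=(\tau,\chi)$ with
$\tau=\frac1{\sqrt2n}\gamma^a\wt D_a\chi$. One calls $\chi$ a \emph{twistor
spinor} if
\begin{equation}\label{eq-twistor}
\wt D_a\chi=-\tfrac1{\sqrt2}\gamma_a\tau ,
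\end{equation}
and this holds if and only if $L_0(\chi)$ is parallel \cite{baum-juhl,hammerl}.

Finally, let $k$ be a conformal Killing field. Define $\mu_{ab}=\mu_{[ab]}$,
$\varphi$ and $\rho_a$ by
\begin{equation}\label{eq-killing}
\wt D_ak_b=\mu_{ab}-\varphi g_{ab},\qquad
\rho_a=\wt\Rho_a{}^bk_b-\wt D_a\varphi .
\end{equation}
Then the BGG-splitting $\bK=L_0(k)$ is the $\mathbf h$-skew endomorphism
\cite{cap-aut,gover}
\begin{equation}\label{eq-K}
\bK(\nu,\alpha_b,\sigma)=\big(\rho^r\alpha_r-\varphi\nu,\ \
\mu_b{}^r\alpha_r-\sigma\rho_b-\nu k_b,\ \ k^r\alpha_r+\varphi\sigma\big).
\end{equation}

\section{The Fefferman-type construction}\label{sec-feff}

\subsection{Algebraic setup}
We recall the definition from \cite[Section~3]{hsstz}. Let $F=E^*$, with dual
basis $e^0,\dots,e^n$, and give $E\oplus F$ the inner product $h$ for which $E$
and $F$ are isotropic and paired naturally. Then $G$ embeds in
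$\wt G=\Spin(n+1,n+1)$ and fixes a pure spinor $s_F$ with kernel $F$, whose
chirality is taken to be negative. Let $\wt P\subseteq\wt G$ be the stabiliser
of the ray through the null vector $\tilde v=e_0+e^n$, and put
$Q=G\cap\wt P\subseteq P$.

The \emph{Fefferman space} of $(M,\bp)$ is $\wt M=\G/Q$. The form $\omega$
extends to a Cartan connection of type $(\wt G,\wt P)$ on $\G\times_Q\wt P$,
whose underlying conformal spin structure is the \emph{induced} one.
Explicitly, for a local section $u$ of $\G\to\wt M$, the one-form
$(u^*\omega)\tilde v$ identifies $T\wt M$ with $\tilde v^\perp/\rr\tilde v$, and
the induced conformal class contains the metric
\begin{equation}\label{eq-induced}
h\big((u^*\omega)\tilde v,\,(u^*\omega)\tilde v\big).
\end{equation}

\begin{Remark}\label{rem-orient}
Reversing the orientation of $M$ reverses the space orientation of $\wt M$.
Indeed, we shall see that the fibres of $\pi\colon\wt M\to M$ are isotropic, so a
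maximal positive definite subspace of $T\wt M$ projects isomorphically onto
$TM$. In the frames given by $\omega$, this projection is the fixed map
$\mathfrak g/\mathfrak q\to\mathfrak g/\mathfrak p$. Hence the two orientations
correspond up to a universal sign.
\end{Remark}

\subsection{The induced metric and spinor}
Fix $\varepsilon$, $D$ and coordinates $x^A$ as in Section~\ref{sec-proj}, and
let $p_A$ be the associated fibre coordinates on $T^*M$.

\begin{Proposition}\label{prop-PW}
The Fefferman space is identified with $T^*M\setminus\{0\}$ in such a way that
the induced conformal class contains the Patterson--Walker metric of $D$,
\begin{equation}\label{eq-PW}
g=2\big(dp_B-\Gamma^C_{AB}\,p_C\,dx^A\big)\odot dx^B .
\end{equation}
The vertical bundle $V$ is the kernel of a globally defined negative pure spinor
$\chi$ with $\wt D\chi=0$. Moreover,
\begin{equation}\label{eq-hess}
\wt D\,dx^C=-\Gamma^C_{AB}\,dx^A\otimes dx^B .
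\end{equation}
\end{Proposition}

\begin{proof}
The group $P$ moves the ray $\rr_+\tilde v$ among the rays through the vectors
$\xi(p)=e_0+p_Ae^A$ with $p\ne0$, and its subgroup $\SL(n)$ is transitive on these
vectors. Hence $P/Q=\rr^{n*}\setminus\{0\}$ and
$\wt M=\G_1\times_{\SL(n)}P/Q=T^*M\setminus\{0\}$.

Locally choose $b(p)\in\SL(n)$ with $b(p)\tilde v=\xi(p)$, and let $u(x,p)$ be the
coordinate frame at $x$ translated by $b(p)$. Then
$u^*\omega=b^{-1}db+b^{-1}\omega_0b$, so \eqref{eq-omega} gives
\begin{equation}\label{eq-solder}
b\,(u^*\omega)\tilde v=d\xi+\omega_0\xi
=dx^B\,e_B-p_C\,dx^C\,e^0+\big(dp_B-\Gamma^C_{AB}\,p_C\,dx^A\big)e^B .
\end{equation}
As $b$ preserves $h$, the metric \eqref{eq-induced} equals \eqref{eq-PW}. The
latter is globally defined, since it is the natural pairing of the vertical and
$D$-horizontal bundles.

The gradient of $x^C$ is $\partial/\partial p_C$. Therefore
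$\wt D\,dx^C=\frac12\mathcal L_{\partial/\partial p_C}\,g$, which is
\eqref{eq-hess}. By \eqref{eq-hess} and \eqref{eq-Gamma}, the section
$\pi^*\varepsilon=dx^1\wedge\dots\wedge dx^n$ of $\Lambda^nV$ is parallel.

The $G$-invariant spinor $s_F$ defines a negative tractor spinor on $\wt M$. Let
$\chi_0$ be its projecting slot. The vector $\tilde v$ corresponds to the tractor
$(1,0,0)$ and does not lie in $F$, so $\chi_0$ has no zeros by \eqref{eq-cliff}.
By \eqref{eq-solder}, the form $(u^*\omega)\tilde v$ maps $V$ into
$F\cap\tilde v^\perp$, so \eqref{eq-cliff} also shows that $V$ annihilates
$\chi_0$. Thus $\chi_0$ is pure with kernel $V$. Multiplying it by a positive
function, we obtain $\chi$ with $\chi^2=\pm\pi^*\varepsilon$. This spinor is
parallel by Section~\ref{sec-pure}.
\end{proof}

\section{Reduced metrics and characterisation}\label{sec-char}

In this section $(\wt M,\bc)$ is any conformal spin structure of signature
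$(n,n)$. For a pure twistor spinor $\chi$ we put
\[
V=\ker\chi,\qquad \bs=L_0(\chi)=(\tau,\chi),\qquad \F=\ker\bs .
\]
Since $\bs$ is parallel, so is $\F$. In line with the terminology of
\cite{hsstz}, a metric $g\in\bc$ is called \emph{reduced} if $\wt D\chi=0$. We
call functions $x^1,\dots,x^n$ \emph{adapted} to $g$ if their differentials form
a frame of $V$ and satisfy \eqref{eq-hess} for some functions $\Gamma^C_{AB}$
obeying \eqref{eq-Gamma}. Here the $\Gamma^C_{AB}$ are functions on $\wt M$, and
they need not be constant along $V$.

\subsection{Existence of reduced metrics}

\begin{Proposition}\label{prop-scale}
If $\bs$ is pure, then near each point there is a reduced metric with adapted
functions.
\end{Proposition}

\begin{proof}
Start with any $g\in\bc$. If $(\nu,v,0)\in\F$, then \eqref{eq-cliff} shows that
$v\in V$, and that $v=0$ forces $\nu=0$. So the middle slot embeds
$\F\cap\{\sigma=0\}$ into $V$. As $\F$ has rank $n+1$, this embedding is onto, and
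$\F$ has a local section $t=(*,\Ups,1)$. As $\F$ is isotropic, the element over
$v\in V$ is $f(v)=(-g(\Ups,v),v,0)$.

For $v\in\Gamma(V)$, the tractor $\wt\nabla_cf(v)+v_c\,t$ lies in $\F$ and has
zero last slot by \eqref{eq-conn}. Reading off its middle slot, we find
\begin{equation}\label{eq-Dprime}
\wt\nabla_cf(v)=-v_c\,t+f(D'_cv),\qquad
D'_cv_a:=\wt D_cv_a-g(\Ups,v)\,g_{ca}+v_c\Ups_a ,
\end{equation}
where $D'v$ takes values in $V$. Contracting with $w^c\in V$ shows that
$\wt D_wv\in V$. Hence $V$ is integrable, and we choose functions $x^A$ whose
differentials form a frame of $V$.

Now $t$ and $f^A=f(dx^A)$ form a frame of $\F$, so that
\[
\bs^2=\lambda\;t\wedge f^1\wedge\dots\wedge f^n
\]
for a function $\lambda$ without zeros. By \eqref{eq-change}, passing to
$\Omega^2g$ multiplies each member of the frame by $\Omega^{-1}$, and hence
$\lambda$ by $\Omega^{n+1}$. We rescale $g$ so that $\lambda=\pm1$, and keep the
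same notation.

Since $\bs^2$ is parallel, the connection matrix of our frame is now trace-free.
Write $D'dx^C=\beta^C_B\otimes dx^B$ with one-forms $\beta^C_B$. The last slot of
$\wt\nabla t$ is $-\Ups$, so the vanishing of the trace means
\[
\beta^C_C=\Ups .
\]
The Hessian $\wt D\,dx^C$ is symmetric, so alternating the definition of
$D'dx^C$ gives $(\beta^C_B+\delta^C_B\Ups)\wedge dx^B=0$. By Cartan's lemma,
\begin{equation}\label{eq-cartan}
\beta^C_B+\delta^C_B\Ups=-\Gamma^C_{AB}\,dx^A,\qquad\text{and so}\qquad
(n+1)\Ups=-\Gamma^C_{AC}\,dx^A ,
\end{equation}
with $\Gamma^C_{AB}$ symmetric in $A$ and $B$.

In particular $\Ups\in V$. We may therefore replace $t$ by $t-f(\Ups)$, which
does not change $\lambda$, and so assume that $\Ups=0$. Then $D'=\wt D$, and
\eqref{eq-cartan} says that the $x^A$ are adapted. Finally $t=(0,0,1)$, because
$t$ is null. Thus $t\cdot\bs=0$ gives $\tau=0$, and $\wt D\chi=0$ by
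\eqref{eq-twistor}.
\end{proof}

\subsection{Properties}
Let $g$ be a reduced metric with adapted functions $x^A$. Then $V$ is parallel
and $\bs=(0,\chi)$. By \eqref{eq-cliff},
\begin{equation}\label{eq-F}
\F=\{(0,v,\sigma): v\in V,\ \sigma\in\rr\},
\end{equation}
so $\bs$ is pure. Since $\wt\nabla_c(0,0,1)=(0,\wt\Rho_{ca},0)$ lies in $\F$, we
also have
\begin{equation}\label{eq-rho}
v^a\wt\Rho_{ab}=0\qquad\text{for all }v\in V .
\end{equation}

\begin{Lemma}\label{lem-K}
Let $k\in\Gamma(V)$ be a conformal Killing field. Then $\bK=-\id$ on $\F$ if and
only if $\wt D_{(a}k_{b)}=g_{ab}$. In that case $\bK^2=\id$.
\end{Lemma}

\begin{proof}
We use \eqref{eq-killing}. By \eqref{eq-rho}, $\rho=-d\varphi$. For $v\in V$ we
have $v^r\wt D_bk_r=0$, as $V$ is parallel and isotropic, so
$\mu_b{}^rv_r=\varphi v_b$. Hence \eqref{eq-K} becomes
\[
\bK(0,v,\sigma)=\varphi\,(0,v,\sigma)+\big({-d\varphi(v)},\ \sigma\,d\varphi,\ 0\big).
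\]
By \eqref{eq-F}, $\bK=-\id$ on $\F$ precisely when $\varphi\equiv-1$, which is the
first claim. In that case the adjoint $\id-\bK$ of $\id+\bK$ takes values in
$\F^\perp=\F$, and so $(\id+\bK)(\id-\bK)=0$.
\end{proof}

\begin{Lemma}\label{lem-W}
One has $v^aw^c\wt W_{abcd}=0$ for all $v,w\in V$ if and only if the functions
$\Gamma^C_{AB}$ are constant along $V$.
\end{Lemma}

\begin{proof}
By \eqref{eq-weyl} and \eqref{eq-rho}, $v^aw^c\wt W_{abcd}=v^aw^c\wt R_{abcd}$. So
the condition says that $\wt R(v,Y)\,dx^C=0$ for all $v\in\Gamma(V)$, all vector
fields $Y$ and all $C$. Now \eqref{eq-hess} gives $\wt D_v\,dx^C=0$, and
$[v,Y]x^A=v(Yx^A)$. Therefore
\[
\wt R(v,Y)\,dx^C=\wt D_v\wt D_Y\,dx^C-\wt D_{[v,Y]}\,dx^C
=-v\big(\Gamma^C_{AB}\big)\,dx^A(Y)\,dx^B . \qedhere
\]
\end{proof}

Lastly, any section of $V$ can be written as $k=2p_A\,dx^A$ for unique functions
$p_A$. The Leibniz rule and \eqref{eq-hess} give
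\begin{equation}\label{eq-key}
\operatorname{Sym}\wt Dk=2\big(dp_B-\Gamma^C_{AB}\,p_C\,dx^A\big)\odot dx^B ,
\end{equation}
where $\operatorname{Sym}\wt Dk$ denotes $\wt D_{(a}k_{b)}$. The right-hand side
is the expression in \eqref{eq-PW}.

\subsection{Characterisation}

\begin{Theorem}[{\cite[Theorem~4.14]{hsstz}}]\label{thm-char}
For a conformal spin structure $(\wt M,\bc)$ of signature $(n,n)$, consider the
following conditions:
\begin{enumerate}
\item[(a)] There is a light-like conformal Killing field $k$ without zeros such
that $\bK=L_0(k)$ satisfies $\bK^2=\id$.
\item[(b)] There is a pure twistor spinor
$\chi\in\Gamma(\wt\Sigma_-[\frac12])$ such that $k\in\Gamma(\ker\chi)$ and
$\bs=L_0(\chi)$ is pure.
\item[(c)] $\bK=-\id$ on $\ker\bs$.
\item[(d)] $v^aw^c\wt W_{abcd}=0$ for all $v,w\in\ker\chi$.
\end{enumerate}
The Fefferman space of every oriented $n$-dimensional projective structure
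satisfies \textup{(a)--(d)} globally. Conversely, a conformal spin structure
satisfying \textup{(a)--(d)} is isomorphic, near each point, to an open subset of
such a Fefferman space.
\end{Theorem}

\begin{proof}
On a Fefferman space, take $g$ and $\chi$ from Proposition~\ref{prop-PW}. Being
parallel, $\chi$ is a twistor spinor. The metric $g$ is reduced, the $x^A$ are
adapted, and $\bs$ is pure by \eqref{eq-F}. Let $k=2p_A\,dx^A$ be twice the
tautological form. It lies in $V$ and has no zeros. By \eqref{eq-key} and
\eqref{eq-PW} we have $\operatorname{Sym}\wt Dk=g$, so $k$ is a conformal Killing
field. Lemma~\ref{lem-K} now completes (a)--(c), and Lemma~\ref{lem-W} gives (d).

Conversely, assume (a)--(d). Take $g$ and $x^A$ from
Proposition~\ref{prop-scale}, and write $k=2p_A\,dx^A$. By (c) and
Lemma~\ref{lem-K}, $g=\operatorname{Sym}\wt Dk$. So \eqref{eq-key} shows that $g$
is given by \eqref{eq-PW}. Since $g$ is non-degenerate, the forms $dx^A$ and
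$dp_A$ are independent, and $(x,p)$ is a local coordinate system. Since $k$ has
no zeros, $p\neq0$. By (d) and Lemma~\ref{lem-W}, the $\Gamma^C_{AB}$ depend only
on $x$. As they satisfy \eqref{eq-Gamma}, they define a volume-preserving
torsion-free connection $D$ on an open set $U\subseteq\rr^n$. By
Proposition~\ref{prop-PW}, $(x,p)$ is a conformal diffeomorphism onto an open
subset of the Fefferman space of $(U,[D])$.

It remains to match the spin structures. Our map takes $\ker\chi$ to the vertical
bundle, and both are kernels of negative spinors, whichever orientation $U$ is
given. Hence the map preserves the total orientation. By Remark~\ref{rem-orient}
we can orient $U$ so that it also preserves the space orientation, and then it
preserves the time orientation as well. Over a contractible neighbourhood it
lifts to the spin structures.
\end{proof}

\begin{Remark}
The two constructions in the proof are locally inverse to each other. Indeed, by
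\eqref{eq-hess} the connection $D$ on the leaf space of $V$ is characterised by
$\pi^*(D\alpha)=\wt D\,\pi^*\alpha$ for one-forms $\alpha$, so it does not depend
on the choice of the $x^A$. If $\Omega^2g$ is also reduced, then
\eqref{eq-change} and \eqref{eq-F} show that $\Ups=d\log\Omega$ lies in $V$. Thus
$\Omega$ descends to the leaf space and $g(\Ups,\pi^*\alpha)=0$. The conformal
change of $\wt D$ then alters $D\alpha$ by $-2\,\Ups\odot\alpha$, which is a
projective change. So $(\bc,\chi)$ determines $[D]$, and on a Fefferman space
$[D]=\bp$ by Proposition~\ref{prop-PW}.
\end{Remark}

\section{The characterisation without tractors}\label{sec-alt}

We finish by deducing \cite[Theorem~1]{hsstz-walker}, which is also
\cite[Theorem~6.3]{hsstz}. In the notation of \eqref{eq-killing}, the Lie
derivative of a spinor of weight $\frac12$ along a conformal Killing field is
\[
\mathcal L_k\chi=k^a\wt D_a\chi-\tfrac14\mu_{ab}\gamma^a\gamma^b\chi
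+\tfrac12\varphi\chi .
\]
The link between integrability and purity used below is known; see
\cite{hughston-mason,taghavi}.

\begin{Theorem}\label{thm-alt}
Conditions \textup{(a)--(c)} of Theorem~\ref{thm-char} are together equivalent to
the following: $\chi$ is a negative pure twistor spinor with integrable kernel,
$k\in\Gamma(\ker\chi)$ is a conformal Killing field without zeros, and
$\mathcal L_k\chi=-\frac12(n+1)\chi$.
\end{Theorem}

\begin{proof}
If $\bs$ is pure, then $V$ is integrable by Proposition~\ref{prop-scale}.
Conversely, let $V$ be integrable and $v,w\in\Gamma(V)$. Differentiating
$v\cdot\chi=0$ and $w\cdot\chi=0$ by means of \eqref{eq-twistor} gives
\[
0=[w,v]\cdot\chi=\sqrt2\,v\cdot w\cdot\tau .
\]
At a point, choose an isotropic complement $H$ to $V$. The spin module is
$\Lambda^\bullet H\cdot\chi$, and $V$ acts on it by contractions. So $\tau$ has
degree at most one. As $\tau$ and $\chi$ have opposite chiralities,
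$\sqrt2\,\tau=\Ups\cdot\chi$ for some $\Ups\in H$. By \eqref{eq-cliff}, the
tractors $(0,\Ups,1)$ and $(-g(\Ups,v),v,0)$, $v\in V$, annihilate $\bs$. Hence
$\bs$ is pure.

Under either set of conditions we may therefore compute in a reduced metric.
There $(\wt D_ak_b)\gamma^b\chi=0$, so that
$\mu_{ab}\gamma^a\gamma^b\chi=-2n\varphi\chi$ and
$\mathcal L_k\chi=\frac12(n+1)\varphi\chi$. The condition on the Lie derivative
thus means $\varphi\equiv-1$. By Lemma~\ref{lem-K}, this is equivalent to (c) and
implies $\bK^2=\id$.
\end{proof}

\end{document}
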